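\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\colim}{colim}

\title{On blueshift in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

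\begin{document}
\maketitle

\begin{abstract}
We prove that the geometric Tate construction for $\mu_p$ exhibits blueshift
on every motivic ring spectrum with vanishing mod $p$ motivic homology, over
any field of characteristic different from $p$. This yields a motivic version
of Kuhn's Tate vanishing theorem, which includes the exotic periodicities not
seen by algebraic cobordism. We also show that the mod $p$ motivic homology of
a ring spectrum vanishes if and only if the Euler class of the reduced regular
representation of some $\mu_p^r$ is nilpotent in its cohomology.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field, $p$ is a prime invertible in $k$, and $\SH(k)$ is
the $p$-localization of the stable motivic homotopy category. We write $\one$
for its unit and $\HH$ for the spectrum representing motivic cohomology with
$\Z/p$-coefficients. This article is about the motivic counterpart of
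\emph{blueshift}, the principle that the Tate construction lowers chromatic
height. In topology, Greenlees and Sadofsky \cite{GS} showed that Morava
$K$-theories have trivial Tate spectra, and Hovey and Sadofsky \cite{HS}
determined the effect of the Tate construction on $E(n)$-local Bousfield
classes. The telescopic form is due to Kuhn \cite{Ku}; see also \cite{CM}.

\begin{theorem}[Kuhn]\label{kuhn}
Let $R$ be a $p$-local ring spectrum obtained from a finite ring spectrum of
type $n\geq 1$ by inverting a central $v_n$-self map. Then $R^{tC_p}=0$.
\end{theorem}

The motivic Tate construction is formed with the geometric classifying space
$B\mu_p$, see Definition \ref{tate}. It has been studied for the sphere by
Gregersen and Rognes \cite{GR}, and it underlies Quigley's motivic Mahowald
invariant \cite{Q}. For oriented ring spectra it is governed by the $p$-series
of the formal group law, as in topology.

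However, oriented theories miss much of motivic periodicity. The Hopf map
$\eta$ is not nilpotent although it vanishes in $\MGL$ \cite{Mo}, and over $\C$
it is the first of a whole family of exotic self maps, studied by Andrews
\cite{An}, Gheorghe \cite{Gh} and Krause \cite{Kr}. The survey \cite{Mor} still
lists the detection of motivic nilpotence as an open problem. The classical
proofs of Theorem \ref{kuhn} use the periodicity theorem and the
Bousfield--Kuhn functor, so they do not carry over. The closest motivic result
we know is Balderrama's Kahn--Priddy theorem \cite{Bal}, which splits the
transfer after applying $\Omega^{\infty+1}$. To our knowledge, it has remained
open whether blueshift holds for general motivic ring spectra.

We show that it does, with no hypothesis of orientability, cellularity or
completeness. Write $E^t$ for the Tate construction of $E$ with respect to
$\mu_p$, and $E^{\tau G}$ for the cohomology of $BG$ with the Euler class of
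the reduced regular representation inverted. The main results are as follows
(see Theorem \ref{main}).

\begin{theorem}\label{intro1}
Let $R\neq 0$ be a motivic ring spectrum with $R\wedge\HH=0$. Then there is a
finite cellular spectrum $Z$ such that $Z\wedge R\neq 0$, but $Z\wedge E^t=0$
for every $R$-module $E$. If $R$ is monochromatic, then $E^t=0$ for every
$R$-module $E$.
\end{theorem}

The term \emph{monochromatic} is explained in Definition \ref{mono}. It applies
to the telescope at any point of the Balmer spectrum of finite cellular spectra
which has one, whether that point is classical or exotic; see Corollary
\ref{telescope}. The hypothesis on homology is the right one:

\begin{theorem}\label{intro2}
A motivic ring spectrum $R$ satisfies $R\wedge\HH=0$ if and only if
$R^{\tau\mu_p^r}=0$ for some $r$. In that case, $r$ may be chosen so that the
$r$-fold iterate of $(-)^t$ annihilates all $R$-modules.
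\end{theorem}

\medskip

The proof does not classify periodicities. In section 2 we show that if
$R\wedge\HH=0$, then $R$ kills the bottom cell of a suitable product of lens
spaces and Thom spaces over Grassmannians. Thus two cells of this product cancel
over $R$. On the other hand, $\mu_p^r$ acts on the product, and its fixed locus
has the same number of cells, none of which cancel. In section 3 we use a Schur
functor to turn this discrepancy into blueshift.

Several ingredients are borrowed. The Schur functors, recalled in the appendix,
are those of Jeff Smith \cite[Appendix C]{Ra}. Applying them to group actions on
lens spaces is an idea of Kuhn and Lloyd \cite{KL}, and the link between
blueshift and fixed points of finite complexes comes from \cite{BS} and
\cite{B6}. The homological functor in section 2 is modelled on Balmer's
homological residue fields \cite{Ba}. Bachmann and Hahn \cite{BH} used the
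Hopkins--Morel--Hoyois theorem in a related way for normed $\MGL$-modules.

\medskip

A \emph{sphere} is an object $S^{a,b}$, where $S^{1,1}=\Gm$. A spectrum is
\emph{finite cellular}, respectively \emph{cellular}, if it lies in the thick,
respectively localizing, subcategory generated by the spheres. Ring spectra and
modules are taken in the homotopy category, and only the unit axioms are used.
In particular an $R$-module $E$ is a retract of $R\wedge E$. For $X$ smooth and
$U\subset X$ open, put $[X]=\Sigma^\infty_+X$ and let $[X,U]$ be the cofibre of
$[U]\to[X]$.

\section{On the detection of motivic homology by lens spaces and Grassmannians}

Let $L_N=(\A^N\setminus 0)/\mu_p$ be the lens space. It is the complement of the
zero section in $\mathcal{O}(-p)\to\PP^{N-1}$. Since $L_1\cong\Gm$, the fibre of
$[L_1]\to\one$ gives a map
$$\iota:S^{1,1}\to[L_1]\to[L_N].$$
Let $\gamma_{m,N}$ be the tautological bundle on the Grassmannian $\Gr(m,N)$.
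Its fibre over the standard rational point gives a map
$$\theta:S^{2m,m}\to\Th(\gamma_{m,N}).$$
We say that a map from a sphere is \emph{the bottom of $c$ cells} if its cofibre
is an iterated extension of $c-1$ spheres.

\begin{lemma}\label{cells}
The map $(\iota\wedge\theta)^{\wedge n}$ is the bottom of
$\bigl(2N\binom{N}{m}\bigr)^n$ cells.
\end{lemma}

\begin{proof}
The image of the last coordinate axis in $L_N$ is a closed copy of $\Gm$ with
trivial normal bundle, and its complement is a line bundle over $L_{N-1}$. By
purity, the cofibre of $[L_{N-1}]\to[L_N]$ is $S^{2N-2,N-1}\wedge[\Gm]$, a sum of
two spheres. So $\iota$ is the bottom of $2N$ cells.

Choose a Schubert stratification of $\Gr(m,N)$ whose open stratum contains the
standard point, and add the strata in order of decreasing dimension. By purity,
each contributes the Thom space of a vector bundle on an affine space, which is
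a sphere. So $\theta$ is the bottom of $\binom{N}{m}$ cells. These numbers
multiply under smash products.
\end{proof}

We recall what we need about $\MGL$. Let $\mathbb{L}$ be the Lazard ring, and
write $[p](x)=\sum_{j\geq1}c_jx^j$ for the universal $p$-series. The kernel of
the Hurewicz map $\mathbb{L}\to\F_p[b_1,b_2,\dots]$ is the ideal
$(c_1,c_2,\dots)$. Choose polynomial generators $a_1,a_2,\dots$ of $\mathbb{L}$
which are adequate in the sense of \cite{Ho}. In particular $a_{p^i-1}$ lies in
this ideal for all $i\geq1$. The Hopkins--Morel--Hoyois theorem
\cite[Theorem 7.12]{Ho} gives
\begin{equation}\label{HMH}
\HH\simeq\MGL/(p,a_1,a_2,\dots).
\end{equation}
Moreover $\MGL$ is cellular, and $\MGL_{**}\MGL=\MGL_{**}[b_1,b_2,\dots]$ is
obtained by base change from $\mathbb{L}[b_1,b_2,\dots]$, compatibly with the
right unit \cite{NSO}. Let $J$ be the set of $j\geq1$ such that $j+1$ is not a
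power of $p$, and put $P=\MGL/(a_j:j\in J)$.

\begin{lemma}\label{split}
The map $\MGL\to\MGL\wedge P$ induced by the unit of $P$ is split injective.
\end{lemma}

\begin{proof}
For $j\in J$, the element $\eta_R(a_j)$ is a $p$-local unit times $b_j$, modulo
decomposables and the positive degree part of $\mathbb{L}$. Hence the
$\eta_R(a_j)$ for $j\in J$ and the $b_j$ for $j\notin J$ are polynomial
generators of $\MGL_{**}\MGL$ over $\MGL_{**}$. It follows that
$\MGL_{**}P=\MGL_{**}[b_j:j\notin J]$. As $P$ is cellular, $\MGL\wedge P$ is a
free $\MGL$-module on a basis containing $1$.
\end{proof}

The following is the key result of this section.

\begin{proposition}\label{bottom}
Let $R$ be a ring spectrum with $R\wedge\HH=0$. Then there are $m,n,N_0\geq1$
such that for all $N\geq N_0$, the map
$$(\iota\wedge\theta)^{\wedge n}:(S^{1,1}\wedge S^{2m,m})^{\wedge n}\to
\bigl([L_N]\wedge\Th(\gamma_{m,N})\bigr)^{\wedge n}$$
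becomes null after smashing with $R$.
\end{proposition}

\begin{proof}
Put $M=\Sigma^{-1,-1}\colim_N[L_N]$, with unit $\one\to M$ given by $\iota$. Put
$Y=R\wedge M\wedge\MGL$, with the product of the three units. We claim that the
unit $\one\to Y^{\wedge n}$ is null for some $n$.

Granting this, multiply the copies of $R$ to see that the unit of
$R\wedge(M\wedge\MGL)^{\wedge n}$ is null. Now $\MGL$ is the filtered colimit of
the spectra $\Sigma^{-2m,-m}\Th(\gamma_{m,N})$, and $\one$ is compact. So the
unit is already null at a finite stage. Using the multiplication of $R$ once
more gives the proposition.

Suppose that the claim fails, and let $Y_\infty=\colim_nY^{\wedge n}$. Then
$\pi_{0,0}Y_\infty\neq0$. Call a map $f$ \emph{$Y$-injective}, respectively
\emph{$Y$-null}, if $\pi_{**}(f\wedge W\wedge Y_\infty)$ is injective,
respectively zero, for all cellular $W$. Both classes are stable under smashing
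with cellular spectra. If $gf$ is $Y$-injective, so is $f$. If $gf$ is $Y$-null
and $g$ is $Y$-injective, then $f$ is $Y$-null.

\emph{Step 1: the units of $R$, $M$ and $\MGL$ are $Y$-injective.}
It suffices to treat $\one\to Y$. Suppose that a class in
$\pi_{**}(W\wedge Y^{\wedge n})$ dies in $W\wedge Y\wedge Y^{\wedge n'}$ for some
$n'\geq n$. The map in question differs from the structure map
$W\wedge Y^{\wedge n}\to W\wedge Y^{\wedge(n'+1)}$ by a permutation of the
factors. So the class dies in $W\wedge Y_\infty$.

\emph{Step 2: every $c_i$, viewed as a map from a sphere to $\MGL$, is
$Y$-null.}
Note first that if $c\in\MGL_{**}$ is $Y$-null, then so is multiplication by $c$
on any cellular $\MGL$-module $Q$, since it factors through $c\wedge Q$. Now
consider the cofibre sequence
$$[L_\infty]\to[\PP^\infty]\to\Th(\mathcal{O}(-p))
\xrightarrow{\partial}\Sigma[L_\infty].$$
Let $\beta_i\in\MGL_{**}(\PP^\infty)$ be dual to $x^i$, where
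$x=c_1(\mathcal{O}(-1))$. Let $\beta_i'$ be the corresponding basis for the Thom
space. The middle map is the cap product with the Euler class $[p](x)$, so it
sends $\beta_i$ to $\sum_{j=1}^ic_j\beta'_{i-j}$. Therefore
$$c_i\,\partial\beta_0'=-\sum_{j<i}c_j\,\partial\beta'_{i-j}.$$
By induction on $i$, the right hand side is $Y$-null. The class
$\partial\beta'_0$ is the Hurewicz image of $\iota$, up to sign. So the left
hand side is, up to sign and suspension, the composite of $c_i$ with
$\MGL\to\MGL\wedge M$. The latter map is $Y$-injective by Step 1, and hence $c_i$
is $Y$-null.

\emph{Step 3: the unit of $\HH$ is $Y$-injective.}
By Step 1 and Lemma \ref{split}, the unit of $\MGL\wedge P$ is $Y$-injective.
Hence so is the unit of $P$. By Step 2, the elements $p=c_1$ and $a_{p^i-1}$ are
$Y$-null. So each map in the sequence
$$P\to P/p\to P/(p,a_{p-1})\to P/(p,a_{p-1},a_{p^2-1})\to\cdots$$
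is $Y$-injective. The colimit is $\HH$ by \eqref{HMH}.

Finally, $\HH$ is cellular by \eqref{HMH}, so $\HH\to R\wedge\HH$ is
$Y$-injective by Step 1. Thus $\one\to R\wedge\HH=0$ is $Y$-injective, which
contradicts $\pi_{0,0}Y_\infty\neq0$.
\end{proof}

\section{On the vanishing of motivic Tate constructions}

We now turn to Theorem \ref{kuhn}. Its motivic analogue has to be phrased
without reference to a list of heights.

\begin{question}\label{question}
Let $R\neq0$ be a motivic ring spectrum with $R\wedge\HH=0$. Does the Tate
construction annihilate a finite spectrum which $R$ does not? Does it vanish if
$R$ is concentrated at a single height?
\end{question}

Here are the definitions. Let $G=\mu_p^s$, and put
$$E_\nu=(\A^\nu\setminus0)^s,\qquad B_\nu=E_\nu/G=(L_\nu)^s,\qquad
\pi_\nu:B_\nu\to\operatorname{Spec}k.$$
The $B_\nu$ approximate the geometric classifying space $BG$ of \cite{MV}. Let
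$\bar\rho$ be the sum of the nontrivial characters of $G$. It defines a vector
bundle on each $B_\nu$. We write $T\in\SH(B_\nu)$ for its Thom spectrum and
$e:\one\to T$ for the zero section. These data are compatible as $\nu$ varies.

\begin{definition}\label{tate}
For $E\in\SH(k)$, put
$$E^{\tau G}=\colim_j\ \lim_\nu\ \pi_{\nu*}\bigl(T^{\wedge j}\wedge\pi_\nu^*E\bigr),$$
where the colimit is taken along $e$. For $G=\mu_p$ we write $E^t$ and call it
the \emph{geometric Tate construction}.
\end{definition}

There is a natural map $Z\wedge E^{\tau G}\to(Z\wedge E)^{\tau G}$, which is an
equivalence if $Z$ is dualizable. It shows that $E^{\tau G}$ is an $R$-module
whenever $E$ is.

\begin{definition}\label{mono}
A ring spectrum $R$ is \emph{monochromatic} if for every finite cellular $Z$
with $Z\wedge R\neq0$, we have $Z\wedge E\neq0$ for all nonzero $R$-modules $E$.
\end{definition}

Let $\Gm^s\supset G$ act on a smooth quasi-projective variety $X$. Then
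$X_\nu=(X\times E_\nu)/G$ is smooth over $B_\nu$, and we write
$[X]_\nu\in\SH(B_\nu)$ for its suspension spectrum. We use the same notation for
pairs. The fixed locus $X^G$ is smooth since $G$ is diagonalizable, and
$[X^G]_\nu=\pi_\nu^*[X^G]$.

Call a sequence of objects $C_\nu\in\SH(B_\nu)$ \emph{negligible} if there is an
integer $a$, independent of $\nu$, such that $e^{\wedge a}\wedge C_\nu$ is null
for all $\nu$. Negligible sequences are closed under suspension, retracts and
smashing with arbitrary sequences. They are also closed under extensions, the
exponents being added. The next lemma is a form of the usual localization
theorem.

\begin{lemma}\label{local}
The cofibres of the maps $[X^G]_\nu\to[X]_\nu$ form a negligible sequence.
\end{lemma}

\begin{proof}
Assume first that $X^G=\emptyset$. By Sumihiro's theorem \cite{Su}, $X$ is
covered by finitely many $\Gm^s$-invariant affine opens. On each of them, the
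ideal of the fixed locus is generated by homogeneous functions whose weight is
nontrivial on $G$. So $X$ is covered by finitely many invariant opens on each of
which such a function is invertible.

If $W$ is an invariant open subset of one of these, then $\bar\rho$ has a
nowhere vanishing section over $W_\nu$. Thus $e$ becomes null on $W_\nu$, and
$e\wedge[W]_\nu$ is null by the projection formula. By Mayer--Vietoris, $[X]_\nu$
is negligible.

In general, let $\mathcal{N}$ be the normal bundle of $X^G$. By purity, there
are maps
$$[X^G]_\nu\to[X]_\nu\to[X,X\setminus X^G]_\nu\simeq
[\mathcal{N},\mathcal{N}\setminus0]_\nu$$
whose composite is the zero section. The fibre of the second map is
$[X\setminus X^G]_\nu$, and the fibre of the composite is
$[\mathcal{N}\setminus0]_\nu$. Both are negligible by the first case, and the
claim follows from the octahedral axiom.
\end{proof}

In the appendix we recall, for each $c\geq1$, a functor
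$$\Psi_c(A)=\varepsilon\cdot(A\vee\Sigma A)^{\wedge d},$$
where $\varepsilon\in\Z_{(p)}[\Sigma_d]$ is an idempotent depending on $c$. It is
defined over any base and commutes with pullback. It vanishes on spectra built
from fewer than $c$ spheres, but not on sums of at least $c$ spheres.

\begin{proposition}\label{fixed}
Let $X$ be as above, let $U\subset X$ be an invariant open subset, and let $C$
be a sphere. Assume that $[X^G,U^G]$ is finite cellular. Then for all
$E\in\SH(k)$,
$$\Psi_c([X,U]\vee C)\wedge E=0\quad\Longrightarrow\quad
\Psi_c([X^G,U^G]\vee C)\wedge E^{\tau G}=0.$$
\end{proposition}

\begin{proof}
Put $Z=\Psi_c([X^G,U^G]\vee C)$ and $Z'_\nu=\Psi_c([X,U]_\nu\vee\pi_\nu^*C)$.
The $\Gm^s$-torsor induced from $E_\nu\to B_\nu$ is Zariski locally trivial.
Hence $Z_\nu'$ is Zariski locally the pullback of $\Psi_c([X,U]\vee C)$, and the
hypothesis gives $Z'_\nu\wedge\pi_\nu^*E=0$.

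By Lemma \ref{local} for $X$ and for $U$, the maps
$\pi_\nu^*[X^G,U^G]\to[X,U]_\nu$ have negligible cofibres. This property passes
to sums, smash powers and retracts. So the maps $\pi_\nu^*Z\to Z_\nu'$ have
negligible cofibres, and therefore $\pi_\nu^*(Z\wedge E)$ is negligible.

Thus, for some $a$ and all $j$, the map of towers
$$\bigl\{\pi_{\nu*}(T^{\wedge j}\wedge\pi_\nu^*(Z\wedge E))\bigr\}_\nu\to
\bigl\{\pi_{\nu*}(T^{\wedge(j+a)}\wedge\pi_\nu^*(Z\wedge E))\bigr\}_\nu$$
is null at each level. By the Milnor sequence, a composite of two levelwise null
maps of towers is null on the limit. Hence $(Z\wedge E)^{\tau G}=0$. As $Z$ is
dualizable, this is the assertion.
\end{proof}

We can now answer Question \ref{question}.

\begin{theorem}\label{main}
Let $R$ be a ring spectrum with $R\wedge\HH=0$.
\begin{enumerate}
\item[(i)] There is an integer $r$ such that for every $R$-module $E$, both
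$E^{\tau\mu_p^r}$ and the $r$-fold iterated Tate construction $E^{t\cdots t}$
vanish.
\item[(ii)] If $R\neq0$, there is a finite cellular $Z$ with $Z\wedge R\neq0$
and $Z\wedge E^t=0$ for every $R$-module $E$.
\item[(iii)] If $R$ is monochromatic, then $E^t=0$ for every $R$-module $E$.
\end{enumerate}
Conversely, a ring spectrum $R$ with $R^{\tau\mu_p^r}=0$ for some $r$ satisfies
$R\wedge\HH=0$.
\end{theorem}

\begin{proof}
Choose $m,n,N_0$ as in Proposition \ref{bottom}, and choose $r\geq1$ with
$N=p^r\geq N_0$. Let $\Gm^r$ act on $V=\A^N$ with the weights
$\{0,\dots,p-1\}^r$, so that $V$ restricts to the regular representation of
$G=\mu_p^r$. Consider the $\Gm^r$-equivariant pair
$$(X,U)=\bigl(L_N\times\gamma_{m,N},\ L_N\times(\gamma_{m,N}\setminus0)\bigr)^n,$$
where $(X,U)\times(X',U')=(X\times X',\,U\times X'\cup X\times U')$. Then
$$W:=[X,U]\simeq\bigl([L_N]\wedge\Th(\gamma_{m,N})\bigr)^{\wedge n}.$$
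For $0\leq i\leq r$, let $G_i\subset G$ be the product of the first $i$ factors,
and put $W_i=[X^{G_i},U^{G_i}]$.

We determine the fixed loci. Decompose $V=\bigoplus_\chi V_\chi$ under $G_i$.
The fixed locus in $L_N$ is the disjoint union of the lens spaces of the
$V_\chi$, because $\chi^p=1$ acts trivially on the fibres of $\mathcal{O}(-p)$
over $\PP(V_\chi)$. The fixed locus in $\Gr(m,N)$ is a disjoint union of products
of Grassmannians, and the fixed locus in $\gamma_{m,N}$ is a vector bundle over
it. As in Lemma \ref{cells}, it follows that each $W_i$ is finite cellular. For
$i=r$ the $V_\chi$ are lines, so we get $N$ copies of $\Gm$ and $\binom{N}{m}$
rational points. Hence $W_r$ is a direct sum of
$$c:=\Bigl(2N\tbinom{N}{m}\Bigr)^n$$
spheres.

Let $S\to W$ be the map of Proposition \ref{bottom}, and put
$$Z_i=\Psi_c(W_i\vee\Sigma S),\qquad 0\leq i\leq r.$$
These spectra are finite cellular. We make two observations.

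First, $Z_0\wedge R=0$. Indeed, $W/S$ is an iterated extension of $c-1$ spheres
by Lemma \ref{cells}. So $\Psi_c(W/S)=0$ by Lemmas \ref{filt}(i) and
\ref{threshold}. In the cofibre sequence $W\to W/S\to\Sigma S$, the first map is
split injective after smashing with $R$, by Proposition \ref{bottom}. Now apply
Lemma \ref{filt}(ii).

Second, $Z_r\wedge F=0$ implies $F=0$, for any $F\in\SH(k)$. This is Lemma
\ref{threshold}, since $W_r\vee\Sigma S$ is a sum of $c+1$ spheres.

Let $E$ be an $R$-module, so that $Z_0\wedge E=0$. Proposition \ref{fixed} for
$G$ gives $Z_r\wedge E^{\tau G}=0$, whence $E^{\tau G}=0$. We may also apply
Proposition \ref{fixed} to the $i$-th factor of $G$, acting on
$(X^{G_{i-1}},U^{G_{i-1}})$. This gives, for every $F\in\SH(k)$,
\begin{equation}\label{step}
Z_{i-1}\wedge F=0\quad\Longrightarrow\quad Z_i\wedge F^t=0.
\end{equation}
Using \eqref{step} for $i=1,\dots,r$ completes the proof of (i).

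If $R\neq0$, then $Z_r\wedge R\neq0$. Let $i\geq1$ be minimal with
$Z_i\wedge R\neq0$. Then $Z_{i-1}\wedge E=0$ for every $R$-module $E$, so $Z=Z_i$
satisfies (ii) by \eqref{step}. Part (iii) follows from (ii), because $E^t$ is an
$R$-module.

For the converse, let $G=\mu_p^r$ and assume $R^{\tau G}=0$. The class defined by
the unit dies in the colimit. So there is a $j$ such that $e^j$ vanishes in the
twisted $R$-cohomology of every $B_\nu$, and hence in its
$(R\wedge\HH)$-cohomology. The Euler class of $\mathcal{O}(-p)$ is zero mod $p$,
so the Gysin sequences split. Thus $(R\wedge\HH)^{**}(B_\nu)$ is a free
$(R\wedge\HH)^{**}$-module, with a basis containing the monomials
$x_1^{i_1}\cdots x_r^{i_r}$ for $0\leq i_1,\dots,i_r<\nu$. Here the $x_i$ are the
first Chern classes of the basic characters. Under the Thom isomorphism, $e$ is
the product of all nonzero linear forms in the $x_i$ over $\F_p$. So $e^j$ is a
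nonzero polynomial over $\F_p$. For large $\nu$, its vanishing forces $1=0$ in
$R\wedge\HH$.
\end{proof}

Let us spell out the analogue of Theorem \ref{kuhn}. Let $\mathcal{P}$ be a
prime thick tensor ideal of the category of finite cellular spectra, and let
$L_{\mathcal{P}}$ be the finite localization of $\SH(k)$ which kills
$\mathcal{P}$. Let $A\notin\mathcal{P}$ be a finite cellular spectrum lying in
every prime which strictly contains $\mathcal{P}$. We call
$$R=L_{\mathcal{P}}\one\wedge A\wedge DA$$
a \emph{telescope at $\mathcal{P}$}. In topology, this construction produces the
Bousfield classes of the telescopes $T(n)$.

\begin{corollary}\label{telescope}
Let $R$ be a telescope at $\mathcal{P}$ with $R\wedge\HH=0$. Then $E^t=0$ for
every $R$-module $E$.
\end{corollary}

\begin{proof}
We check that $R$ is monochromatic. If $Z\wedge R\neq0$, then
$Z\notin\mathcal{P}$. So $A$ lies in every prime containing $\mathcal{P}$ and
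$Z$. In a rigid tensor triangulated category, every thick ideal is an
intersection of primes. Hence $A$ lies in the thick ideal generated by
$\mathcal{P}$ and $Z$. An $R$-module $E$ is annihilated by $\mathcal{P}$. If also
$Z\wedge E=0$, then $A\wedge E=0$, so $R\wedge E=0$ and $E=0$.
\end{proof}

The condition $R\wedge\HH=0$ holds as soon as $\mathcal{P}$ contains a spectrum
$Z$ such that $Z\wedge\HH$ has a shift of $\HH$ as a summand. For example, $Z$
may be the cone of $\eta$, or the cone of any self map which is zero on the
homology of a finite complex with free nonzero homology.

Tate vanishing also gives a finiteness statement for $B\mu_p$, in the spirit of
Ravenel's theorem on the Morava $K$-theory of finite groups.

\begin{corollary}
Let $R$ be monochromatic with $R\wedge\HH=0$. Then there is a smooth variety $Q$
and a map $Q\to B\mu_p$ of motivic spaces which is surjective on $R_{**}$.
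\end{corollary}

\begin{proof}
Since $R^t=0$, there is a $j$ such that $e^{\wedge j}\wedge\pi_\nu^*R$ is null for
all $\nu$. The fibre of $e^{\wedge j}$ is $[j\bar\rho\setminus0]_\nu$. So
$(j\bar\rho\setminus0)_\nu\to B_\nu$ is surjective on $R_{**}$. As $\mu_p$ acts
freely on $j\bar\rho\setminus0$, the colimit of the sources is equivalent to
$Q=(j\bar\rho\setminus0)/\mu_p$ by \cite[Section 4.2]{MV}.
\end{proof}

\begin{remark}
The bound in Theorem \ref{main}(i) is explicit: any $r\geq1$ with $p^r\geq N_0$
will do. We have not determined which heights occur in $E^t$ when $R$ is not
monochromatic, so we do not prove the analogue of the exact formula in
\cite{HS}. Nor do we treat nonabelian groups, or the case where $p$ is the
characteristic of $k$.
\end{remark}

\section*{Appendix: Smith's idempotents for motivic spectra}
\setcounter{theorem}{0}
\renewcommand{\thesection}{A}

Fix $c\geq1$, and put $h=c+\lfloor c/(p-1)\rfloor$. Let $\lambda$ be the
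partition with parts
$$\lambda_i=(p-1)(h+1-i),\qquad 1\leq i\leq h,$$
and let $d=|\lambda|$. Consider the box in row $i$ and column $(p-1)t-s$, where
$0\leq s\leq p-2$. Its hook length is $p(h+1-i-t)+s+1$, which is prime to $p$.
So the Young symmetrizer of $\lambda$, divided by the product of the hook
lengths, is an idempotent $\varepsilon\in\Z_{(p)}[\Sigma_d]$. This is Smith's
idempotent \cite[Appendix C]{Ra}.

Taking the telescope of $\varepsilon$ is an exact functor on $p$-local motivic
spectra with $\Sigma_d$-action, and it is a retract of the forgetful functor. We
define $\Psi_c(A)=\varepsilon\cdot(A\vee\Sigma A)^{\wedge d}$.

\begin{lemma}\label{filt}
Let $A'\to A\to A''$ be a cofibre sequence in $\SH(k)$.
\begin{enumerate}
\item[(i)] If $\Psi_c(A'\vee A''\vee D)=0$ for some $D$, then
$\Psi_c(A\vee D)=0$.
\item[(ii)] If $A'\wedge R\to A\wedge R$ is split injective and
$\Psi_c(A)\wedge R=0$, then $\Psi_c(A'\vee A'')\wedge R=0$.
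\end{enumerate}
\end{lemma}

\begin{proof}
Regard $K=A\vee\Sigma A$ as filtered by $A'\vee\Sigma A'$. Then $K^{\wedge d}$ has
a $\Sigma_d$-equivariant filtration $F_0\to\dots\to F_d$ with associated graded
object $(\operatorname{gr}K)^{\wedge d}$. Applying $\varepsilon$ gives a finite
filtration of $\Psi_c(A)$ with associated graded object $\Psi_c(A'\vee A'')$.
This proves (i) for $D=0$. The general case follows by adding $D$ to $A'$ and $A$.

In (ii), we have $K\wedge R\simeq\operatorname{gr}K\wedge R$ as filtered objects.
Applying this to one smash factor at a time, we get a nonequivariant filtered
equivalence $K^{\wedge d}\wedge R\simeq(\operatorname{gr}K)^{\wedge d}\wedge R$.
So each map $F_i\wedge R\to F_d\wedge R$ is split injective, and so is its
retract $\varepsilon F_i\wedge R\to\varepsilon F_d\wedge R$. The last target is
zero. Hence all $\varepsilon F_i\wedge R$ vanish, and so do their successive
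quotients.
\end{proof}

\begin{lemma}\label{threshold}
Let $A$ be a direct sum of $a$ spheres. If $a<c$, then $\Psi_c(A)=0$. If
$a\geq c$, then $\Psi_c(A)\wedge F=0$ only for $F=0$.
\end{lemma}

\begin{proof}
The ring $\Lambda=\Z_{(p)}[u]/(u^2-1)$ acts on $\one$, with $u$ acting as
$\langle-1\rangle$. The symmetry of the smash square of a sphere is
multiplication by $\pm1$ or $\pm u$, see \cite{Mo}, and suspension changes its
sign. Decompose $(A\vee\Sigma A)^{\wedge d}$ according to how often each of the
$2a$ spheres occurs. In the homotopy category, each summand has the form
$S_\alpha\otimes_\Lambda M_\alpha$. Here $S_\alpha$ is a sphere, and $M_\alpha$
is the $\Lambda[\Sigma_d]$-module induced from the character of a Young subgroup
given by these symmetries. Therefore
$$\Psi_c(A)\simeq\bigvee_\alpha S_\alpha\otimes_\Lambda\varepsilon M_\alpha,$$
where the $\varepsilon M_\alpha$ are finitely generated projective
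$\Lambda$-modules.

Under either specialization $\Lambda\to\Q$, $u\mapsto\pm1$, the module
$\bigoplus_\alpha M_\alpha$ becomes the $d$-th tensor power of a super vector
space of dimension $(a|a)$. By the hook theorem \cite{BR}, $\varepsilon$ is
nonzero on this tensor power if and only if $\lambda_{a+1}\leq a$. This means
$h\leq a+\lfloor a/(p-1)\rfloor$, that is, $a\geq c$.

So for $a<c$ all $\varepsilon M_\alpha$ vanish. Let $a\geq c$. For $p=2$ the ring
$\Lambda$ is local, and $\Psi_c(A)$ has a sphere as a summand. For odd $p$ we have
$\Lambda=\Z_{(p)}\times\Z_{(p)}$ and correspondingly $\one=\one_+\vee\one_-$.
Then $\Psi_c(A)$ has shifts of both $\one_+$ and $\one_-$ as summands. In either
case $\Psi_c(A)\wedge F=0$ implies $F=0$.
\end{proof}

\begin{thebibliography}{NSO}
\bibitem[An]{An} M. Andrews, New families in the homotopy of the motivic sphere
spectrum, Proc. Amer. Math. Soc. 146 (2018).
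\bibitem[BH]{BH} T. Bachmann, J. Hahn, Nilpotence in normed MGL-modules,
preprint, 2019.
\bibitem[Bal]{Bal} W. Balderrama, Kahn--Priddy theorems via the norm,
arXiv:2604.12679.
\bibitem[Ba]{Ba} P. Balmer, Nilpotence theorems via homological residue fields,
Tunisian J. Math. 2 (2020).
\bibitem[BS]{BS} P. Balmer, B. Sanders, The spectrum of the equivariant stable
homotopy category of a finite group, Invent. Math. 208 (2017).
\bibitem[B+]{B6} T. Barthel, M. Hausmann, N. Naumann, T. Nikolaus, J. Noel,
N. Stapleton, The Balmer spectrum of the equivariant homotopy category of a
finite abelian group, Invent. Math. 216 (2019).
\bibitem[BR]{BR} A. Berele, A. Regev, Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987).
\bibitem[CM]{CM} D. Clausen, A. Mathew, A short proof of telescopic Tate
vanishing, Proc. Amer. Math. Soc. 145 (2017).
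\bibitem[Gh]{Gh} B. Gheorghe, Exotic motivic periodicities, preprint, 2017.
\bibitem[GS]{GS} J. Greenlees, H. Sadofsky, The Tate spectrum of $v_n$-periodic
complex oriented theories, Math. Z. 222 (1996).
\bibitem[GR]{GR} T. Gregersen, J. Rognes, On the motivic Segal conjecture,
J. Topol. 16 (2023).
\bibitem[HS]{HS} M. Hovey, H. Sadofsky, Tate cohomology lowers chromatic
Bousfield classes, Proc. Amer. Math. Soc. 124 (1996).
\bibitem[Ho]{Ho} M. Hoyois, From algebraic cobordism to motivic cohomology,
J. Reine Angew. Math. 702 (2015).
\bibitem[Kr]{Kr} A. Krause, Periodicity in motivic homotopy theory and over
$BP_*BP$, thesis, Bonn, 2018.
\bibitem[Ku]{Ku} N. Kuhn, Tate cohomology and periodic localization of
polynomial functors, Invent. Math. 157 (2004).
\bibitem[KL]{KL} N. Kuhn, C. Lloyd, Chromatic fixed point theory and the Balmer
spectrum for extraspecial $2$-groups, Amer. J. Math. 146 (2024).
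\bibitem[Mo]{Mo} F. Morel, An introduction to $\A^1$-homotopy theory, ICTP
Lecture Notes XV (2004).
\bibitem[MV]{MV} F. Morel, V. Voevodsky, $\A^1$-homotopy theory of schemes,
Publ. Math. IH\'ES 90 (1999).
\bibitem[Mor]{Mor} J. Morris, Periodic phenomena in stable motivic homotopy
theory, arXiv:2607.18165.
\bibitem[NSO]{NSO} N. Naumann, M. Spitzweck, P. A. {\O}stv{\ae}r, Motivic
Landweber exactness, Doc. Math. 14 (2009).
\bibitem[Q]{Q} J. D. Quigley, The motivic Mahowald invariant, Algebr. Geom.
Topol. 19 (2019).
\bibitem[Ra]{Ra} D. Ravenel, Nilpotence and periodicity in stable homotopy
theory, Ann. of Math. Studies 128, Princeton, 1992.
\bibitem[Su]{Su} H. Sumihiro, Equivariant completion, J. Math. Kyoto Univ. 14
(1974).
\end{thebibliography}

\end{document}
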